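\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmS}{Subsolution Theorem}

\newcommand{\PSH}{{\rm PSH}}
\newcommand{\E}{\mathcal{E}(X,\theta,\phi)}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\subjclass[2020]{32W20, 32U05, 32U15}
\keywords{Monge-Amp\`ere equations, Hermitian manifolds, prescribed singularities, Perron method}

\begin{document}

\title[A Perron method with prescribed singularities]{A Perron method for Monge-Amp\`ere equations with prescribed singularities on compact Hermitian manifolds}
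\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Alehyane, Lu and Salouf on Monge-Amp\`ere equations with prescribed singularities for a semipositive and big form on a compact Hermitian manifold. The solution is obtained as the largest subsolution. The only existence results we quote concern balls in $\mathbb{C}^n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On compact K\"ahler manifolds, the complex Monge-Amp\`ere equation was solved for smooth data by Yau \cite{Yau78}, for $L^p$ densities by Ko\l odziej \cite{Kol98}, and for non-pluripolar measures by Guedj and Zeriahi \cite{GZ07}. Darvas, Di~Nezza and Lu \cite{DDL18,DDL21} then showed that the singularities of the solution can be prescribed.

On Hermitian manifolds the total Monge-Amp\`ere mass varies with the potential, and the usual comparison principle is lost. Smooth solutions are due to Cherrier \cite{Che87} and Tosatti-Weinkove \cite{TW10}, and bounded ones to Ko\l odziej-Nguyen \cite{KN15}, Nguyen \cite{Ngu16} and Guedj-Lu \cite{GL23}. Prescribed singularities were reached by Alehyane, Lu and Salouf \cite{ALS25}, following their earlier work \cite{ALS24}. We give a simpler proof of their three existence and uniqueness theorems, for which we keep their letters.

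Let $(X,\omega)$ be a compact connected Hermitian manifold of dimension $n$, and let $\theta$ be a smooth semipositive and big $(1,1)$-form, not necessarily closed. We write $\theta_u=\theta+dd^cu$, and $\theta_u^n$ for the non-pluripolar Monge-Amp\`ere measure. In the three statements below, $\mu$ is a non-zero positive Radon measure. The first one concerns bounded solutions.

\begin{thmA}[Corollary \ref{cor:A}]
If $\mu\le\theta_\psi^n$ for a bounded $\theta$-psh function $\psi$, then for each $\lambda>0$ the equation $\theta_u^n=e^{\lambda u}\mu$ has exactly one bounded $\theta$-psh solution.
\end{thmA}

Now fix a $\theta$-model potential $\phi$ (Definition \ref{def:model}). We write $u\preceq\phi$ if $u\le\phi+C$ for some constant $C$, and $u\simeq\phi$ if also $\phi\preceq u$.

\begin{thmB}[Section \ref{sec:B}]
Let $\mu=f\omega^n$ with $f\in L^p(X)$ and $p>1$.
\begin{itemize}
\item For each $\lambda>0$, the equation $\theta_u^n=e^{\lambda u}\mu$ has exactly one $\theta$-psh solution $u\simeq\phi$.
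\item There is exactly one $c>0$ for which $\theta_u^n=c\mu$ has a $\theta$-psh solution $u\simeq\phi$.
\end{itemize}
\end{thmB}

For general measures one works in the relative full mass class $\E$ (Definition \ref{def:E}), and uses the lower volumes
\[
v_{-,\phi}(\theta)=\inf\Big\{\int_X\theta_u^n:\ u\in\PSH(X,\theta),\ u\simeq\phi\Big\},\qquad v_-(\theta)=v_{-,0}(\theta).
\]

\begin{thmC}[Section \ref{sec:C}]
Suppose that $v_-(\theta)>0$ and that $\mu$ does not charge pluripolar sets.
\begin{itemize}
\item For each $\lambda>0$, the equation $\theta_u^n=e^{\lambda u}\mu$ has exactly one solution in $\E$.
\item There is exactly one $c>0$ for which $\theta_u^n=c\mu$ has a solution in $\E$.
\end{itemize}
All these solutions satisfy $\int_X\theta_u^n\ge v_{-,\phi}(\theta)$.
\end{thmC}

The proof in \cite{ALS25} starts from the global solutions of \cite{GL23}, and hence from the smooth Hermitian theory. It uses rooftop envelopes to obtain a criterion for convergence in capacity \cite[Theorem D]{ALS25}. It then solves the equation for a sum of two Monge-Amp\`ere measures, maximizes the mass among supersolutions to get Theorem B, and passes to Theorem C by three successive approximations. Li \cite{Li26} adapted this supersolution scheme to big forms that are not semipositive, assuming also the bounded mass property. That property can fail \cite{XZ26}.

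None of these steps is needed here. In particular we neither use nor reprove the convergence criterion. All our solutions come from the following result, which has no volume hypothesis.

\begin{thmS}[Theorem \ref{thm:perron}]
Let $\lambda>0$ and let $\mu\ne0$ be a non-pluripolar measure. If some $\theta$-psh function $v\preceq\phi$ satisfies $\theta_v^n\ge e^{\lambda v}\mu$, then there is a largest such function, and it satisfies the equality.
\end{thmS}

Perron's method meets two obstacles in this setting. The first is that balayage on a ball destroys the prescribed singularities. We therefore work below continuous functions that decrease to $\phi+M+1$, where $M$ is an upper bound for all subsolutions. Since $\phi$ is a model potential, the subsolutions stay below $\phi+M$, so the constraint is inactive in the limit.

The second obstacle is that $\theta$ has no local potential. We freeze its coefficients on a ball of radius $r$ and perform the classical balayage there. Either this raises the subsolution, or the excess of Monge-Amp\`ere mass in the ball is $O(r)$ times a fixed measure of the ball. If the latter happens for all small balls, there is no excess.

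The same freezing proves the domination principle in $\E$, without the volume and finite mass hypotheses made in \cite{ALS25}. Theorems B and C then become two instances of one statement, Theorem \ref{thm:main}.

Several ideas are borrowed. The Perron method with balayage goes back to Bedford-Taylor \cite{BT76}. Ko\l odziej-Nguyen \cite{KN23} used it for bounded solutions on Hermitian manifolds with boundary, after first solving the Hermitian Dirichlet problem in balls. The form of the domination principle comes from \cite{GL22}, and localizing near an extremum of the difference comes from \cite{KN15}. Global subsolutions are patched from local ones as in \cite{GL23,ALS24}, and the series in Section \ref{sec:B} replaces a convex reparametrization used in \cite{GL23,ALS25}. The limit $\lambda\to0$ is used in \cite{Ngu16,ALS25}. To control it we correct a subsolution on a set of small measure, as in the stability arguments of \cite{GLZ18,LPT21}, and we use an auxiliary equation of a familiar kind (see e.g.\ \cite{BLZ26}).

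Section \ref{sec:prelim} lists the classical facts we use. Section \ref{sec:E} treats the class $\E$ and the domination principle. The Subsolution Theorem and Theorem A are proved in Section \ref{sec:perron}, and Theorems B and C in Section \ref{sec:eq}.

\section{Non-pluripolar Monge-Amp\`ere measures}\label{sec:prelim}

Bigness of $\theta$ provides $\rho_0\in\PSH(X,\theta)$ with $\rho_0\le0$ and $\theta_{\rho_0}\ge\delta_0\omega$ for some $\delta_0>0$. In a coordinate chart we write $\beta=dd^c|z|^2$. A \emph{non-pluripolar measure} is a $\sigma$-finite positive Borel measure that vanishes on pluripolar sets.

\subsection{Quasi-plurisubharmonic functions}
For bounded $u\in\PSH(X,\theta)$, the current $\theta_u$ is locally the sum of a smooth form and $dd^c$ of a bounded psh function. The positive measure $\theta_u^n$ is defined by expanding the product, so the theory of Bedford and Taylor applies to it. For general $u$ one sets
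\[
\theta_u^n=\lim_{t\to+\infty}\one_{\{u>-t\}}\theta^n_{\max(u,-t)}.
\]
This is a non-pluripolar measure, finite on each set $\{u>-t\}$. For other smooth reference forms the truncation is done locally. We use the following standard facts; see \cite{BT82,BT87,GZ17}, and \cite{DK12,GL22} for non-closed forms.

\begin{itemize}
\item[(P1)] If $u=v$ on a plurifine open set, then $\theta_u^n=\theta_v^n$ on that set. Moreover,
$\theta^n_{\max(u,v)}\ge\one_{\{u\ge v\}}\theta_u^n+\one_{\{u<v\}}\theta_v^n$.
\item[(P2)] Products are multilinear and positive. Thus $\alpha+dd^cu\ge\alpha'+dd^cv\ge0$ implies $(\alpha+dd^cu)^n\ge(\alpha'+dd^cv)^n$, and likewise for mixed products.
\item[(P3)] Let $u_j$ decrease, or increase almost everywhere, to $u\in\PSH(X,\theta)$. If $\chi$ is bounded, quasi-continuous and zero outside $\{\inf_ju_j>-k\}$ for some $k$, then $\chi\theta_{u_j}^n\to\chi\theta_u^n$ weakly. This is \cite[Theorem 4.26]{GZ17} applied to $\max(u_j,-k)$.
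\item[(P4)] The set $\{u\in\PSH(X,\theta):\sup_Xu=0\}$ is compact in $L^1(X)$. If $u_j\to u$ in $L^1(X)$, then $(\sup_{k\ge j}u_k)^*$ decreases to $u$, and $\limsup u_j=u$ outside a pluripolar set.
\item[(P5)] Let $U,V$ be bounded psh functions on a ball in $\mathbb C^n$, with $\liminf(U-V)\ge0$ at the boundary. Then the integrals $\int_{\{U<V\}}(dd^cV)^k\wedge(dd^cU)^{n-k}$ are non-increasing in $k$. If $(dd^cU)^n\le(dd^cV)^n$, then $U\ge V$.
\end{itemize}

The next lemma is also well known (compare \cite{Ceg98,GZ07}).

\begin{lemma}\label{lem:limit}
Let $\mu$ be a non-pluripolar measure, and let $u_j,u\in\PSH(X,\theta)$ with $u_j\to u$ in $L^1(X)$.
\begin{itemize}
\item[(i)] A subsequence converges to $u$ $\mu$-almost everywhere.
\item[(ii)] If $\theta_{u_j}^n\ge g_j\mu$ with Borel functions $g_j\ge0$, then $\theta_u^n\ge(\liminf g_j)\mu$. In particular, $\liminf g_j$ is finite $\mu$-almost everywhere.
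\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume that $\mu$ is finite and, by truncation and a diagonal argument, that $(u_j)$ is uniformly bounded. Extract a weak limit $g$ in $L^2(\mu)$. By Mazur's lemma, suitable convex combinations of the tails of the sequence converge to $g$ $\mu$-a.e. They also converge to $u$ in $L^1(X)$, so $g=u$ $\mu$-a.e.\ by (P4). Hence $\int(u_j-u)\,d\mu\to0$. Since (P4) also gives $\int(u_j-u)^+d\mu\to0$, we get $u_j\to u$ in $L^1(\mu)$.

(ii) An inequality $\theta_{w_k}^n\ge\nu$ passes to monotone limits: use (P3) with $\chi=\min(1,(\inf_kw_k+t)^+)$ and let $t\to+\infty$. By (P1), the function $\max(u_j,\dots,u_k)$ satisfies this inequality with $\nu=(\inf_{l\ge i}g_l)\mu$ whenever $i\le j\le k$. Let $k$, then $j$, then $i$ tend to infinity.
\end{proof}

\subsection{The Dirichlet problem in a ball}
The following theorem collects all the existence results that we quote.

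\begin{theorem}\label{thm:flat}
Let $B\subset\mathbb C^n$ be a ball.
\begin{itemize}
\item[(i)] {\rm\cite{Kol95}} If $0\le\nu\le(dd^cV)^n$, where $V$ is bounded and psh in $B$ with continuous boundary values, then $\nu=(dd^cW)^n$ for a bounded psh function $W$ with the same boundary values.
\item[(ii)] {\rm\cite{Kol98}} If $q>1$, $g\ge0$ and $\|g\|_{L^q(B)}\le1$, then $g\beta^n=(dd^c\psi)^n$ for a psh function $\psi$ with $-C(q,B)\le\psi\le0$.
\item[(iii)] {\rm\cite[Theorem 5.11]{Ceg04}} A finite non-pluripolar measure on $B$ is absolutely continuous with respect to $(dd^c\psi)^n$ for some bounded psh function $\psi$.
\end{itemize}
\end{theorem}

We record two routine consequences.

\begin{lemma}\label{lem:balayage}
Let $U$ be bounded and psh near $\overline B$, and let $0\le\nu\le(dd^cU)^n$ on $B$. There is a bounded psh function $W$, equal to $U$ outside $B$, with $(dd^cW)^n=\nu$ on $B$.
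\end{lemma}

\begin{proof}
Say $B$ is the unit ball and $U\le0$. Take smooth psh functions $U_j\searrow U$ and concentric balls $B_j\Subset B$ increasing to $B$. For $A_j$ large, $U_j+\max(U,A_j(|z|^2-1))$ has boundary values $U_j$, and its Monge-Amp\`ere measure dominates $\one_{B_j}\nu$. Theorem \ref{thm:flat}(i) gives $W_j$ with these boundary values and $(dd^cW_j)^n=\one_{B_j}\nu$. By (P5), $W_j\ge W_{j+1}\ge U$. The limit $W$ satisfies $(dd^cW)^n=\nu$, $W\ge U$ and $\limsup_{z\to\zeta}W(z)\le U(\zeta)$ for $\zeta\in\partial B$. Its extension by $U$ is therefore psh.
\end{proof}

\begin{lemma}\label{lem:patch}
\begin{itemize}
\item[(i)] For $q>1$ there is $a>0$ with the following property. If $g\ge0$ and $\|g\|_{L^q(X)}\le1$, then $\omega_\psi^n\ge ag\omega^n$ for some $\omega$-psh function $-1\le\psi\le0$.
\item[(ii)] Every non-pluripolar Radon measure on $X$ is absolutely continuous with respect to $\omega_\psi^n$ for some $\omega$-psh function $-1\le\psi\le0$.
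\end{itemize}
\end{lemma}

\begin{proof}
Cover $X$ by finitely many balls $B_i=\{|z|<1\}$, in charts containing $\{|z|\le2\}$. Apply Theorem \ref{thm:flat}(ii) or (iii) on $\{|z|<2\}$, and rescale to get psh functions $-1\le\psi_i\le0$. The function $\max(\psi_i,|z|^2-2)$ equals $\psi_i$ on $B_i$ and $|z|^2-2$ where $|z|^2\ge2$. Multiplied by a fixed cut-off equal to $1$ near $\{|z|^2\le2\}$, it becomes a $C\omega$-psh function $\tilde\psi_i$ on $X$, with $C$ depending only on the cover. Take $\psi=\tau\sum_i\tilde\psi_i-\frac12$. For a small $\tau>0$ depending only on the cover, $-1\le\psi\le0$ and $\omega_\psi\ge\tau dd^c\psi_i$ on $B_i$.
\end{proof}

\section{The relative full mass class}\label{sec:E}

\subsection{Definitions}
Let $P_\theta(h)$ be the regularized supremum of the $\theta$-psh functions below $h$, and let $P_\theta[\phi]=(\lim_{t\to+\infty}P_\theta(\min(\phi+t,0)))^*$. The next two definitions are those of \cite{ALS25}.

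\begin{definition}\label{def:model}
A function $\phi\in\PSH(X,\theta)$ is a \emph{$\theta$-model potential} if $P_\theta[\phi]=\phi$ and $P_{\varepsilon\theta}(\phi)\not\equiv-\infty$ for some $\varepsilon\in(0,1)$.
\end{definition}

The zero function is an example. From now on $\phi$ is a $\theta$-model potential. The identity $P_\theta[\phi]=\phi$ implies that $\phi\le0$ and that
\begin{equation}\label{eq:model}
u\le\phi+\sup_Xu\qquad\text{for every $\theta$-psh function } u\preceq\phi .
\end{equation}

\begin{definition}\label{def:E}
The class $\E$ consists of the $\theta$-psh functions $u\preceq\phi$ such that $P_\theta(bu-(b-1)\phi)\in\PSH(X,\theta)$ for all $b\ge1$.
\end{definition}

Putting $t=1/b$, we see that a $\theta$-psh function $u\preceq\phi$ lies in $\E$ if and only if
\begin{equation}\label{eq:E}
\text{for each $t\in(0,1)$ there is $\psi\in\PSH(X,\theta)$ with } u\ge(1-t)\phi+t\psi .
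\end{equation}
In particular, $\E$ contains every $\theta$-psh function $u\simeq\phi$.

\begin{lemma}\label{lem:room}
For $u\in\E$ there are $\kappa,\delta\in(0,1)$ and a quasi-psh function $\rho\le u$ with $(1-\kappa)\theta+dd^c\rho\ge\delta\omega$.
\end{lemma}

\begin{proof}
Take $\psi$ as in \eqref{eq:E} with $t=\frac12$. Set $\kappa=(1-\varepsilon)/4$ and $\rho=\frac12P_{\varepsilon\theta}(\phi)+\frac12\psi+\kappa\rho_0$.
\end{proof}

\subsection{The domination principle}

\begin{theorem}\label{thm:dom}
Let $u\in\E$, and let $v\preceq\phi$ be $\theta$-psh. If $\theta_u^n\le c\,\theta_v^n$ on $\{u<v\}$ for some $c\in[0,1)$, then $u\ge v$.
\end{theorem}

We begin with a case in which the question is local.

\begin{lemma}\label{lem:dom}
Let $u,w\in\PSH(X,\theta)$, where $\theta_w$ dominates a Hermitian form. Suppose that, on the set $\{u<w\}$, the function $u$ is bounded below and $\theta_u^n\le c\,\theta_w^n$ with $c\in[0,1)$. Then $u\ge w$.
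\end{lemma}

\begin{proof}
Replacing $u$ by $\max(u,-T)$, with $T$ large, changes neither the set $\{u<w\}$ nor the measure $\theta_u^n$ on it. So we may take $u$ bounded. Suppose that $m=\sup_X(w-u)>0$. Center a chart at a cluster point of a maximizing sequence, and fix $\delta>0$ with $\theta_w\ge2\delta\beta$ there.

Given $\varepsilon\in(0,\delta)$, choose a ball $B=\{|z|<r\}$ and a quadratic polynomial $Q$ with $\theta\le dd^cQ\le\theta+\varepsilon\beta$ on $B$. Fix $0<\eta<\min(m,\varepsilon r^2)$ and put
\[
U=u+Q,\qquad V_0=w+Q-\varepsilon|z|^2-m+\eta .
\]
The set $G=\{U<V_0\}$ is non-empty, relatively compact in $B$, and contained in $\{u<w\}$. Moreover,
\[
\theta_u\le dd^cU\le\theta_u+\varepsilon\beta,\qquad dd^cV_0\ge(1-\varepsilon/\delta)\theta_w,\qquad dd^cV_0\ge\delta\beta .
\]
Let $V=\max(V_0,\delta|z|^2-N)$, where $N$ is so large that $\delta|z|^2-N<U$. Then $V$ is bounded, $dd^cV\ge\delta\beta$, $G=\{U<V\}$, and $V=V_0$ on $G$.

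Set $I=\int_G(dd^cU)^n<+\infty$. By (P5), $I\ge\delta^n\int_G\beta^n$. This is positive, because psh functions that satisfy $V\le U$ almost everywhere satisfy it everywhere. On the other hand, (P1), (P2) and (P5) give
\begin{align*}
I&\le\int_G\theta_u^n+n\varepsilon\int_G\beta\wedge(dd^cU)^{n-1}\\
&\le\frac{c}{(1-\varepsilon/\delta)^n}\int_G(dd^cV)^n+\frac{n\varepsilon}{\delta}\int_Gdd^cV\wedge(dd^cU)^{n-1}\\
&\le\Big(\frac{c}{(1-\varepsilon/\delta)^n}+\frac{n\varepsilon}{\delta}\Big)I .
\end{align*}
This is impossible for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dom}]
We replace $v$ by $\max(u,v)$ and subtract a common constant, so that $u\le v\le\phi\le0$. Let $\rho,\kappa,\delta$ be given by Lemma \ref{lem:room}. Fix a small $t>0$ and put $s=\kappa t$. By \eqref{eq:E} there is $\psi\in\PSH(X,\theta)$ with $\sup_X\psi=0$ and $(1-s)\phi+s\psi\le u+C$. Consider
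\[
w=(1-t)\big((1-s)v+s\psi\big)+t(\rho+\kappa u).
\]
Then $\theta_w\ge(1-t)(1-s)\theta_v+t\delta\omega$. From $\rho\le u\le v\le\phi$ we also get
\[
w\le(1+st)v\le v\qquad\text{and}\qquad w\le(1+s)u+(1-t)C .
\]
Hence on $\{u<w\}$ we have $u<v$ and $u>-(1-t)C/s$. On this set $\theta_u^n\le c(1-t)^{-n}(1-s)^{-n}\theta_w^n$, and the constant is less than $1$ for small $t$. Lemma \ref{lem:dom} gives $u\ge w$. As $t\to0$, the functions $\psi$ stay bounded in $L^1(X)$ by (P4). Thus $w\to v$ in $L^1(X)$, and $u\ge v$.
\end{proof}

The next corollary contains all the uniqueness statements of Theorems A, B and C.

\begin{corollary}\label{cor:unique}
Let $u\in\E$, and let $v\preceq\phi$ be $\theta$-psh.
\begin{itemize}
\item[(i)] If $\lambda>0$ and $e^{-\lambda u}\theta_u^n\le e^{-\lambda v}\theta_v^n$, then $u\ge v$.
\item[(ii)] If $c\ge0$ and $\theta_u^n\le c\,\theta_v^n$, then $c\ge1$.
\end{itemize}
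\end{corollary}

\begin{proof}
For (i), apply the theorem to $v-\eta$ with $c=e^{-\lambda\eta}$, and let $\eta\searrow0$. In (ii), $c<1$ would give $u\ge v+C$ for every constant $C$.
\end{proof}

\section{Envelopes of subsolutions}\label{sec:perron}

\begin{theorem}\label{thm:perron}
Let $\lambda>0$ and let $\mu\neq0$ be a non-pluripolar measure. If the set
\[
\mathcal S=\{w\in\PSH(X,\theta):\ w\preceq\phi,\ \theta_w^n\ge e^{\lambda w}\mu\}
\]
is not empty, then it has a largest element $u$, and $\theta_u^n=e^{\lambda u}\mu$.
\end{theorem}

The following lemma takes the place of the Hermitian Dirichlet problem. It says that a bounded potential with an excess of mass can be raised.

\begin{lemma}\label{lem:bump}
Let $u$ be a bounded $\theta$-psh function. Suppose that $0\le\nu\le\theta_u^n$ and that $\nu\ne\theta_u^n$ on an open set $\Omega$. Then there are a coordinate ball $B\Subset\Omega$, a constant $A>1$ and a bounded $\theta$-psh function $w$ near $\overline B$ such that
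\[
\theta_w^n\ge A\nu\ \text{ on }B,\qquad w\le u\ \text{ on }\partial B,\qquad\sup_B(w-u)>0 .
\]
\end{lemma}

\begin{proof}
Put $\sigma=\theta_u^n-\nu$. Shrinking $\Omega$, we may assume that it is relatively compact in a chart and contains a compact set $K$ with $\sigma(K)>0$. The measure $m=(\theta_u+\beta)^n$ is finite on $\Omega$.

Let $r>0$ be small, let $x$ be at distance at most $r$ from $K$, and write $B=B(x,r)$ and $\xi=|z-x|^2-r^2$. Let $Q$ be a quadratic polynomial with $dd^cQ=\theta$ at $x$. On $B(x,2r)$ we have
\[
-\varepsilon\beta\le\theta-dd^cQ\le\varepsilon\beta,\qquad\varepsilon=Lr,
\]
where $L>0$ is independent of $x$ and $r$. Hence $U=u+Q+\varepsilon\xi$ satisfies $\theta_u\le dd^cU\le\theta_u+2\varepsilon\beta$. Lemma \ref{lem:balayage} gives a bounded psh function $W$ on $B(x,2r)$, equal to $U$ outside $B$, with $(dd^cW)^n=\nu$ on $B$. Set $w_0=W-Q+\varepsilon\xi$. Then
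\[
\theta_{w_0}\ge dd^cW,\qquad w_0-u=W-U+2\varepsilon\xi,
\]
and in particular $w_0=u$ on $\partial B$. If $\sup_B(w_0-u)>0$, then $w=w_0+\tau(W-\sup W)$ has the required properties for small $\tau>0$, with $A=(1+\tau)^n$.

Suppose instead that $w_0\le u$ on $B$ for every choice of $x$ and $r$. Then $\{W+3\varepsilon\xi<U\}=B$, and (P5) on $B(x,2r)$ gives
\begin{align*}
\theta_u^n(B)\le\int_B(dd^cU)^n&\le\int_B(dd^cW+3\varepsilon\beta)^n\\
&\le\nu(B)+3n\varepsilon\int_{\overline B}\beta\wedge(dd^cW+3\varepsilon\beta)^{n-1}.
\end{align*}
Since $W=U$ outside $B$, Stokes' theorem allows us to replace $W$ by $U$ in the last integral. That integral is therefore at most $m(\overline B)$ once $5\varepsilon\le1$. We obtain
\[
\sigma(B(x,r))\le3nLr\,m\big(\overline{B(x,r)}\big).
\]
Integrate in $x$, with respect to Lebesgue measure, over the $r$-neighborhood of $K$. Fubini's theorem gives $\sigma(K)\le3nLr\,m(\Omega)$, which is false for small $r$.
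\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perron}]
We proceed in three steps.

{\bf Step 1.} The number $M=\sup_{w\in\mathcal S}\sup_Xw$ is finite. Otherwise take $w_k\in\mathcal S$ with $\sup_Xw_k\to+\infty$. Along a subsequence, $w_k-\sup_Xw_k$ converges in $L^1(X)$ and $\mu$-a.e.\ to a $\theta$-psh function. Then $e^{\lambda w_k}\to+\infty$ $\mu$-a.e., contrary to Lemma \ref{lem:limit}(ii). By \eqref{eq:model}, every element of $\mathcal S$ lies below $\phi+M$.

{\bf Step 2.} Fix $v\in\mathcal S$, and choose continuous functions $g_j\ge-j$ decreasing to $\phi+M+1$. Put $\mu_j=\one_{\{v>-j\}}\mu$ and
\[
\mathcal S_j=\{w\in\PSH(X,\theta):\ w\le g_j,\ \theta_w^n\ge e^{\lambda w}\mu_j\}.
\]
These sets decrease with $j$ and contain $\mathcal S$. By (P1), $\mathcal S_j$ is stable under maxima and contains $\max(v,-j)$. By Choquet's lemma and Lemma \ref{lem:limit}(ii), it has a largest element $u_j$, which is bounded. We claim that
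\begin{equation}\label{eq:free}
\theta_{u_j}^n=e^{\lambda u_j}\mu_j\quad\text{on the open set }\Omega_j=\{u_j<g_j\}.
\end{equation}

If not, Lemma \ref{lem:bump} with $\nu=e^{\lambda u_j}\mu_j$ provides $B\Subset\Omega_j$, $A$ and $w$. Choose $\eta>0$ such that $e^{\lambda\eta}\le A$ and $u_j+\eta\le g_j$ on $\overline B$. Subtracting a non-negative constant from $w$, we arrange that $0<\sup_B(w-u_j)\le\eta$. Then $w\le g_j$ and $\theta_w^n\ge e^{\lambda w}\mu_j$ on $B$. The function equal to $\max(u_j,w)$ on $B$ and to $u_j$ elsewhere is $\theta$-psh, and it belongs to $\mathcal S_j$ by (P1). It exceeds $u_j$ somewhere, a contradiction.

{\bf Step 3.} The $u_j$ decrease to a $\theta$-psh function $u\le\phi+M+1$ that lies above every element of $\mathcal S$. By Lemma \ref{lem:limit}(ii), $u\in\mathcal S$. So $u$ is the largest element of $\mathcal S$, and Step 1 improves the bound to $u\le\phi+M$.

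Fix $k$ and consider the bounded quasi-continuous function
\[
\chi_k=\big(\min(1,\ u+k,\ \phi+M+1-u_k)\big)^+ .
\]
For $j\ge k$ we have $\{\chi_k>0\}\subset\Omega_j$, so $\chi_k\theta_{u_j}^n=\chi_ke^{\lambda u_j}\mu_j$ by \eqref{eq:free}. Note that $\mu(\{u>-k\})$ is finite, since $u\in\mathcal S$. Letting $j\to+\infty$, we deduce from (P3) and dominated convergence that $\chi_k\theta_u^n=\chi_ke^{\lambda u}\mu$. Finally, the sets $\{\chi_k>0\}$ cover $\{u>-\infty\}$, because $u_k\searrow u\le\phi+M$.
\end{proof}

\begin{corollary}\label{cor:A}
Theorem A holds.
\end{corollary}

\begin{proof}
Take $\phi=0$. The function $\psi-\sup_X\psi$ belongs to $\mathcal S$, so the largest element of $\mathcal S$ is bounded. Uniqueness is Corollary \ref{cor:unique}(i).
\end{proof}

\section{Equations with prescribed singularities}\label{sec:eq}

\subsection{A common criterion}
Let $\mu\ne0$ be a non-pluripolar Radon measure. We say that $\mu$ is \emph{admissible} if there are $a,\gamma>0$ and, for every Borel set $E$, a $\theta$-psh function $h_E\preceq\phi$ with $\sup_Xh_E=0$ and
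\begin{equation}\label{eq:adm}
\mu(E)^\gamma\,\theta_{h_E}^n\ge a\,\one_E\mu .
\end{equation}
When $\mu(E)=0$ we simply take $h_E=\phi$.

\begin{theorem}\label{thm:main}
Let $\mu$ be admissible. For each $\lambda>0$, the equation $\theta_u^n=e^{\lambda u}\mu$ has a solution in $\E$. For some $c>0$, so does the equation $\theta_u^n=c\mu$. If $h_E\simeq\phi$ for all $E$, these solutions satisfy $u\simeq\phi$.
\end{theorem}

\begin{proof}
In each case we find a solution $u\preceq\phi$ with the following property: for every $t\in(0,1)$ there are a Borel set $E$ and a constant $M$ with
\begin{equation}\label{eq:lower}
u\ge(1-t)\phi+th_E-M .
\end{equation}
By \eqref{eq:E} this gives $u\in\E$, and it gives $u\simeq\phi$ if $h_E\simeq\phi$.

{\bf Step 1: $\lambda>0$.} Put $a_0=a\mu(X)^{-\gamma}$. For $t\in(0,1]$, the function $w=(1-t)\phi+th_X-M$ satisfies $w\le-M$ and $\theta_w^n\ge t^na_0\mu$. It is therefore a subsolution when $e^{-\lambda M}=t^na_0$. Theorem \ref{thm:perron} gives a solution $u$ above all these functions, which is \eqref{eq:lower}. The choice $t=1$ also shows that $e^{\lambda\sup_Xu}\ge a_0$.

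{\bf Step 2: a subsolution for $\lambda=0$.} Let $u_k$ be the solution for $\lambda=1/k$. Put $v_k=u_k-\sup_Xu_k\le\phi$ and $c_k=e^{\sup_Xu_k/k}\ge a_0$, so that
\[
\theta_{v_k}^n=c_ke^{v_k/k}\mu\le c_k\mu .
\]
We pass to a subsequence along which $c_k\to c\in[a_0,+\infty]$ and $v_k\to v\in\PSH(X,\theta)$, both in $L^1(X)$ and $\mu$-a.e. By Lemma \ref{lem:limit}(ii), $c$ is finite and $\theta_v^n\ge c\mu$.

Fix $t\in(0,1)$. Since $\inf_kv_k>-\infty$ $\mu$-a.e., the measure of $E=\{\inf_kv_k<-M\}$ tends to $0$ as $M\to+\infty$. By \eqref{eq:adm}, for $M$ large the function $w=(1-t)\phi+th_E-M$ satisfies $\theta_w^n\ge2(\sup_kc_k)\mu$ on $E$. As $\{v_k<w\}\subset E$, Theorem \ref{thm:dom} gives $v_k\ge w$ for all $k$. Thus $v$ satisfies \eqref{eq:lower}, and $v\in\E$.

{\bf Step 3: $v$ is a solution.} Theorem \ref{thm:perron}, applied with $\lambda=1$ to the measure $ce^{-v}\mu$, gives a $\theta$-psh function $u$ with
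\[
v\le u\preceq\phi,\qquad\theta_u^n=ce^{u-v}\mu .
\]
It suffices to prove that $u\le v$. Let $\rho\le v$ and $\kappa$ be given by Lemma \ref{lem:room}. Fix $\eta>0$, and take $t>0$ so small that $c'=(1-t)^ne^\eta c>c$. The measure of $E=\{\inf_{k\ge j}v_k<v-\eta\}$ tends to $0$ as $j\to+\infty$. By \eqref{eq:adm}, we can fix $j$ such that $(t\kappa)^n\theta_{h_E}^n\ge c'\mu$ on $E$. Set
\[
w=(1-t)u+t(\rho+\kappa h_E)-2\eta\le u-2\eta .
\]
Then $\theta_w\ge(1-t)\theta_u+t\kappa\theta_{h_E}$, so $\theta_w^n\ge c'\mu$ on $E$. For $k\ge j$, we have $u>v+\eta$ on $\{v_k<w\}\setminus E$, so $\theta_w^n\ge c'\mu$ there as well. Since $c_k<c'$ for large $k$, Theorem \ref{thm:dom} gives $v_k\ge w$ for large $k$. Hence $v\ge w$. The functions $h_E$ are bounded in $L^1(X)$ by (P4), so letting $t\to0$ and then $\eta\to0$ yields $v\ge u$.
\end{proof}

\subsection{Measures with $L^p$ density}\label{sec:B}
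Theorem B follows from Theorem \ref{thm:main}, Corollary \ref{cor:unique} and the next lemma.

\begin{lemma}
A measure $\mu=f\omega^n\neq0$ with $0\le f\in L^p(X)$, $p>1$, is admissible, with $h_E\simeq\phi$ for all $E$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:room} gives $\rho\le\phi$ with $\theta_\rho\ge\delta\omega$ and $\delta<1$. Fix $0<\gamma<1-1/p$ and define $q>1$ by $1/q=\gamma+1/p$. Since $\rho$ lies in $L^r(X)$ for every finite $r$, H\"older's inequality gives
\[
\|\one_E(1-\rho)^{3n}f\|_q\le\mu(E)^\gamma\,\|(1-\rho)^{3n}f^{1-\gamma}\|_p=C\mu(E)^\gamma .
\]
By Lemma \ref{lem:patch}(i) there is an $\omega$-psh function $-1\le\psi\le0$ with
\[
\mu(E)^\gamma\,\omega_\psi^n\ge a_1(1-\rho)^{3n}\one_E\mu,
\]
where $a_1>0$ is independent of $E$. The function $g=\rho+\delta\psi\le\phi$ satisfies $\theta_g\ge\delta\omega_\psi$. Put
\[
h=b\sum_{j\ge1}j^{-3}\max(g,\phi-j-1),\qquad b^{-1}=\sum_{j\ge1}j^{-3}.
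\]
Then $h$ is $\theta$-psh, and $h\simeq\phi$ because $\sum(j+1)j^{-3}$ converges. On $\{j-1\le-\rho<j\}$ we have $g>\phi-j-1$ and $j\le1-\rho$. On this set, (P1) and (P2) therefore give
\[
\theta_h^n\ge b^nj^{-3n}\theta_g^n\ge(b\delta)^n(1-\rho)^{-3n}\omega_\psi^n .
\]
These sets cover $\{\rho>-\infty\}$, so $h_E=h-\sup_Xh$ satisfies \eqref{eq:adm}.
\end{proof}

\subsection{Non-pluripolar measures}\label{sec:C}
The lower volume enters only through the following lemma, which holds for every $\theta$-model potential.

\begin{lemma}\label{lem:volume}
Let $\nu\ne0$ be a non-pluripolar Radon measure. There is a $\theta$-psh function $h\le\phi$ with $\nu(X)\,\theta_h^n\ge v_{-,\phi}(\theta)\,\nu$.
\end{lemma}

\begin{proof}
Take $\rho\le\phi$ and $\delta$ from Lemma \ref{lem:room}, and $\psi$ from Lemma \ref{lem:patch}(ii). Then $g=\rho+\delta\psi\le\phi$ is $\theta$-psh, and $\nu=F\theta_g^n$ for some Borel function $F\ge0$. The sets $D_j=\{F\le j\}\cap\{g>\phi-j\}$ increase to a set of full $\nu$-measure.

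By (P1), $\max(g,\phi-j)-j\log j$ is a subsolution for the measure $\one_{D_j}\nu$ and $\lambda=1/j$. For large $j$, Theorem \ref{thm:perron} thus gives $u_j\simeq\phi$ with $\theta_{u_j}^n=e^{u_j/j}\one_{D_j}\nu$. Integrating, we find $v_{-,\phi}(\theta)\le e^{\sup_Xu_j/j}\nu(X)$. So $h_j=u_j-\sup_Xu_j\le\phi$ satisfies
\[
\nu(X)\,\theta_{h_j}^n\ge v_{-,\phi}(\theta)\,e^{h_j/j}\one_{D_j}\nu .
\]
By Lemma \ref{lem:limit}, any $L^1$ cluster point $h$ of $(h_j)$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\rho\le\phi$ and $\kappa$ be given by Lemma \ref{lem:room}, and let $\mu(E)>0$. Lemma \ref{lem:volume}, for the model potential $0$ and the measure $\one_E\mu$, gives a $\theta$-psh function $h\le0$ with $\mu(E)\theta_h^n\ge v_-(\theta)\one_E\mu$. Up to an additive constant, we take $h_E=\rho+\kappa h\preceq\phi$. It satisfies \eqref{eq:adm} with $\gamma=1$ and $a=\kappa^nv_-(\theta)>0$. Thus $\mu$ is admissible, and Theorem \ref{thm:main} and Corollary \ref{cor:unique} give existence and uniqueness.

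Finally, let $u\in\E$ be any of the solutions. Lemma \ref{lem:volume} with $\nu=\theta_u^n$ gives $h\le\phi$ such that $v_{-,\phi}(\theta)\,\theta_u^n\le\nu(X)\,\theta_h^n$. Corollary \ref{cor:unique}(ii) then yields $\nu(X)\ge v_{-,\phi}(\theta)$.
\end{proof}

\begin{thebibliography}{DDL21}

\bibitem[ALS24]{ALS24} O.~Alehyane, C.~H.~Lu and M.~Salouf, \emph{Degenerate complex Monge-Amp\`ere equations on some compact Hermitian manifolds}, arXiv:2401.03440.

\bibitem[ALS25]{ALS25} O.~Alehyane, C.~H.~Lu and M.~Salouf, \emph{Monge-Amp\`ere equations with prescribed singularities on compact Hermitian manifolds}, arXiv:2511.02339.

\bibitem[BLZ26]{BLZ26} P.~Badiane, C.~H.~Lu and A.~Zeriahi, \emph{Complex Monge-Amp\`ere equations on Hermitian manifolds: from bounded to smooth solutions}, arXiv:2610.06473.

\bibitem[BT76]{BT76} E.~Bedford and B.~A.~Taylor, \emph{The Dirichlet problem for a complex Monge-Amp\`ere equation}, Invent. Math. \textbf{37} (1976), 1--44.

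\bibitem[BT82]{BT82} E.~Bedford and B.~A.~Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. \textbf{149} (1982), 1--40.

\bibitem[BT87]{BT87} E.~Bedford and B.~A.~Taylor, \emph{Fine topology, \v{S}ilov boundary, and $(dd^c)^n$}, J. Funct. Anal. \textbf{72} (1987), 225--251.

\bibitem[Ceg98]{Ceg98} U.~Cegrell, \emph{Pluricomplex energy}, Acta Math. \textbf{180} (1998), 187--217.

\bibitem[Ceg04]{Ceg04} U.~Cegrell, \emph{The general definition of the complex Monge-Amp\`ere operator}, Ann. Inst. Fourier \textbf{54} (2004), 159--179.

\bibitem[Che87]{Che87} P.~Cherrier, \emph{\'Equations de Monge-Amp\`ere sur les vari\'et\'es hermitiennes compactes}, Bull. Sci. Math. \textbf{111} (1987), 343--385.

\bibitem[DDL18]{DDL18} T.~Darvas, E.~Di~Nezza and C.~H.~Lu, \emph{Monotonicity of nonpluripolar products and complex Monge-Amp\`ere equations with prescribed singularity}, Anal. PDE \textbf{11} (2018), 2049--2087.

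\bibitem[DDL21]{DDL21} T.~Darvas, E.~Di~Nezza and C.~H.~Lu, \emph{Log-concavity of volume and complex Monge-Amp\`ere equations with prescribed singularity}, Math. Ann. \textbf{379} (2021), 95--132.

\bibitem[DK12]{DK12} S.~Dinew and S.~Ko\l odziej, \emph{Pluripotential estimates on compact Hermitian manifolds}, Adv. Lect. Math. \textbf{21} (2012), 69--86.

\bibitem[GL22]{GL22} V.~Guedj and C.~H.~Lu, \emph{Quasi-plurisubharmonic envelopes 2: Bounds on Monge-Amp\`ere volumes}, Algebr. Geom. \textbf{9} (2022), 688--713.

\bibitem[GL23]{GL23} V.~Guedj and C.~H.~Lu, \emph{Quasi-plurisubharmonic envelopes 3: Solving Monge-Amp\`ere equations on hermitian manifolds}, J. Reine Angew. Math. \textbf{800} (2023), 259--298.

\bibitem[GLZ18]{GLZ18} V.~Guedj, C.~H.~Lu and A.~Zeriahi, \emph{Stability of solutions to complex Monge-Amp\`ere flows}, Ann. Inst. Fourier \textbf{68} (2018), 2819--2836.

\bibitem[GZ07]{GZ07} V.~Guedj and A.~Zeriahi, \emph{The weighted Monge-Amp\`ere energy of quasiplurisubharmonic functions}, J. Funct. Anal. \textbf{250} (2007), 442--482.

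\bibitem[GZ17]{GZ17} V.~Guedj and A.~Zeriahi, \emph{Degenerate complex Monge-Amp\`ere equations}, EMS Tracts in Mathematics 26, 2017.

\bibitem[Ko\l95]{Kol95} S.~Ko\l odziej, \emph{The range of the complex Monge-Amp\`ere operator II}, Indiana Univ. Math. J. \textbf{44} (1995), 765--782.

\bibitem[Ko\l98]{Kol98} S.~Ko\l odziej, \emph{The complex Monge-Amp\`ere equation}, Acta Math. \textbf{180} (1998), 69--117.

\bibitem[KN15]{KN15} S.~Ko\l odziej and N.~C.~Nguyen, \emph{Weak solutions to the complex Monge-Amp\`ere equation on Hermitian manifolds}, Contemp. Math. \textbf{644} (2015), 141--158.

\bibitem[KN23]{KN23} S.~Ko\l odziej and N.~C.~Nguyen, \emph{The Dirichlet problem for the Monge-Amp\`ere equation on Hermitian manifolds with boundary}, Calc. Var. Partial Differential Equations \textbf{62} (2023); arXiv:2112.10042.

\bibitem[Li26]{Li26} X.~Li, \emph{Monge-Amp\`ere type equations on compact Hermitian manifolds with bounded mass property}, arXiv:2601.13446.

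\bibitem[LPT21]{LPT21} C.~H.~Lu, T.-T.~Phung and T.-D.~T\^o, \emph{Stability and H\"older regularity of solutions to complex Monge-Amp\`ere equations on compact Hermitian manifolds}, Ann. Inst. Fourier \textbf{71} (2021), 2019--2045.

\bibitem[Ngu16]{Ngu16} N.~C.~Nguyen, \emph{The complex Monge-Amp\`ere type equation on compact Hermitian manifolds and applications}, Adv. Math. \textbf{286} (2016), 240--285.

\bibitem[TW10]{TW10} V.~Tosatti and B.~Weinkove, \emph{The complex Monge-Amp\`ere equation on compact Hermitian manifolds}, J. Amer. Math. Soc. \textbf{23} (2010), 1187--1195.

\bibitem[XZ26]{XZ26} M.~Xia and K.~Zhang, \emph{A counterexample to the bounded mass property}, arXiv:2608.21053.

\bibitem[Yau78]{Yau78} S.-T.~Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

\end{thebibliography}

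\end{document}
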